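# Dense factorizations of compact operators and the local structure of Banach spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and notation

For a continuous seminorm $p$ on a locally convex space $E$, the completion $E_p$ of $(E/\ker p,p)$ is called a local Banach space of $E$. A fundamental system of seminorms gives a system of local Banach spaces. Its members can be replaced by copies of a space $Y$ if the canonical maps between them factor through $Y$ and the first factors have dense range. This paper asks when compact operators have such factorizations.

Valdivia [V] showed that for nuclear $E$ every separable infinite dimensional $Y$ can be used. For compact operators $T$ on a space $X$, the main theorem of Taskinen ([T], Theorem 2.8) gives a sufficient condition. It requires $X$ and $Y$ to be separable and reflexive, and both must have a property (D), which supplies disjoint copies of finite dimensional subspaces. Moreover, the uniform local distance of $X^*$ and $Y^*$ must grow more slowly than, roughly, $a_n(T)^{-1/4}$.

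Section 2 contains our main result, a necessary and sufficient condition (Theorem 2.6). If $X^*$ has the bounded approximation property and $Y$ is separable, then all compact operators from $X$ factor densely through $Y$ exactly when $X$ is locally factorable through $Y$. In particular, when the local distance is bounded, reflexivity, uniformity and property (D) can all be dropped. The proof has two parts. Density can be obtained by a small nuclear perturbation (Theorem 2.3). Factorability by approximable operators depends only on the local structure of $Y$, even if $Y$ is not isomorphic to its square (Theorem 2.5). We apply this to Schwartz spaces and answer a question of [T] on Johnson's spaces $C_p$.

Sections 3 and 4 treat unbounded local distance. Theorem 3.1 contains Theorem 2.8 of [T]. It needs no reflexivity, assumes (D) only for $Y$, and replaces the exponent $1/4$ by any exponent less than $1$. The exponent $1$ fails (Example 3.3). Theorem 4.3 shows that (D) cannot be omitted altogether, however small the approximation numbers are in terms of the local distance.

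Johnson [Jo] and Figiel [F] began the study of factorizations of compact operators through fixed spaces. Bellenot [B] related it to finite representability and Schwartz spaces. Fonf, Johnson, Plichko and Shevchyk [FJPS] studied the dual problem of covering compact sets by ranges of injective operators; their results on $\mathcal L_p$-spaces are closely related to the $\mathcal L_p$ case of Corollary 2.7. Section 4 uses random spaces with few operators, an idea of Gluskin [G] and Szarek [S]; see also [MaS].

The letters $X,Y,Z,W$ denote Banach spaces, and $X,Y$ are always infinite dimensional. An operator is *approximable* if it is a norm limit of finite rank operators. A factorization $T=BA$, with $A\in L(X,Y)$ and $B\in L(Y,W)$, is *dense* if $A(X)$ is dense in $Y$. It is *compact* (*approximable*) if both factors are. By $T_0$ we mean $T$ regarded as an operator into $\overline{T(X)}$. The operator $x\mapsto f(x)y$ is written $f\otimes y$. The approximation numbers are denoted by $a_n(T)$, and the Gelfand numbers by
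$$c_n(T)=\inf\{\|T|_M\|:\operatorname{codim}M<n\}\le a_n(T).$$

As in [T], $ld_{K,C}(X,Y)(n)$ is the infimum of the numbers $s$ with the following property. Any subspaces of $X$ and $Y$ of dimension at most $n$ lie in $C$-complemented subspaces $N$ and $N'$ with $\dim N=\dim N'\le K(n)$ and $d(N,N')\le s$. If $N$ and $N'$ are only required to be finite dimensional, we write $ld_C$.

We use two known facts.

**(LR)** ([JRZ], Section 3.) If $N\subset X^*$ is finite dimensional and $C$-complemented, there is a projection $P$ on $X$ with $\|P\|\le2C$ and $P^*(X^*)=N$. If $X^*$ has the bounded approximation property, there is a bounded net of finite rank operators on $X$ whose adjoints tend strongly to the identity.

**(Le)** ([L], Corollaries 4 and 5.) Given $n$, the following holds for all $q>2$ close enough to $2$. If $G\subset L_q$, every subspace of $G$ or $G^*$ of dimension at most $n$ is 2-complemented and 2-isomorphic to a Hilbert space.

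## 2. Local factorization with applications to compact operators and Schwartz spaces

**2.1. Definition.** We call $Z$ *locally factorable through* $Y$, and write $Z\prec Y$, if there is $\lambda$ with the following property. For every finite dimensional $E\subset Z$ and every closed finite codimensional $M\subset Z$ there are $\alpha\in L(E,Y)$ and $\beta\in L(Y,Z/M)$ with
$$\|\alpha\|\le1,\qquad\|\beta\|\le\lambda,\qquad\beta\alpha=q_M|_E,$$
where $q_M$ is the quotient map.

**2.2. Remarks.** 1. It suffices that the inclusions $E\to Z$ factor uniformly through $Y$. This is so if $ld_C(Z,Y)$ is bounded. It is also so if $Z$ and $Y$ are $\mathcal L_p$-spaces, $1\le p\le\infty$, because $Y$ then contains uniformly complemented copies of $\ell_p^n$ [LR].

2. If $ld_C(X^*,Y^*)$ is bounded, then $X^*$ has the bounded approximation property and $X\prec Y$. The first assertion is immediate. For the second, choose $N\supset M^\perp$ and $N'\subset Y^*$ as in the definition of $ld_C$. Then $q_M$ factors through $X/N_\perp=N^*$. By (LR), this space is uniformly isomorphic to a $2C$-complemented subspace of $Y$.

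3. We have $\ell_2\prec Y$ exactly when $Y$ contains uniformly complemented copies of $\ell_2^n$. Every $Y$ of nontrivial type does ([FT], [Ps]).

We first dispose of the density requirement.

**2.3. Theorem.** *Let $Y$ be separable and $T\in L(X,W)$. Suppose that $T_0=BA$ is a factorization through $Y$ with $A$ compact. Then there are nuclear operators $U,V$ of arbitrarily small nuclear norm such that $T_0=(B+V)(A+U)$ is a dense factorization.*

*Consequently, $T$ has a dense compact factorization through $Y$ if and only if $T_0$ has a compact factorization through $Y$.*

**Proof.** We may assume that $T$ has dense range. The pairs $(U,V)$ of nuclear operators with $(B+V)(A+U)=T$ form a complete metric space $\mathcal M$ under the nuclear norms, and $(0,0)\in\mathcal M$. For $y\in Y$ and $\delta>0$ the set
$$O(y,\delta)=\{(U,V)\in\mathcal M:\operatorname{dist}(y,(A+U)X)<\delta\}$$
is open. By Baire's theorem and the separability of $Y$, it suffices to show that it is dense.

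Take $(U,V)\in\mathcal M$ and put $A'=A+U$, $B'=B+V$. Suppose that $y\notin\overline{A'(X)}$. Choose $f\in Y^*$ with $A'^*f=0$ and $f(y)=1$. Given $\eta>0$, choose $x$ with $\|B'y-Tx\|<\eta$, and set $z=y-A'x$. Then $f(z)=1$ and $\|B'z\|<\eta$.

The compact operator $A'^*$ is not onto $X^*$. So there is $g\in X^*\setminus A'^*(Y^*)$ with $\|g\|\|z\|<\eta$. Define
$$A''=A'+g\otimes z,\qquad B''=B'-f\otimes B'z.$$
Then $B''A'=T$ and $B''z=0$, whence $B''A''=T$. The two perturbations have nuclear norms at most $\eta$ and $\eta\|f\|$.

If $h\in Y^*$ annihilates $A''(X)$, then $A'^*h+h(z)g=0$. This forces $h(z)=0$ and $A'^*h=0$, and hence $h(y)=0$. Thus $y\in\overline{A''(X)}$, and $O(y,\delta)$ is dense.

For the last assertion, note that the second factor of a dense factorization takes its values in $\overline{T(X)}$. ∎

The next lemma will absorb error terms.

**2.4. Lemma.** *Let $A\in L(X,Y)$ and $B\in L(Y,W)$ be approximable. Let $N=\sum g_n\otimes w_n\in L(X,W)$, where $\sum(\|g_n\|\|w_n\|)^{1/2}\le s<\infty$. Then $BA+N$ has an approximable factorization through $Y$.*

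**Proof.** We may assume that $\|g_n\|=\|w_n\|$. Given $\eta_n>0$, we construct a biorthogonal system $(y_n,f_n)$ in $Y$ with
$$\|y_n\|=1,\qquad\|f_n\|\le3,\qquad\|By_n\|\le\eta_n,\qquad\|A^*f_n\|\le\eta_n.$$
At step $n$, take finite rank operators $A',B'$ within $\eta_n/3$ of $A,B$. Put $F=A'(X)+\operatorname{sp}(y_m:m<n)$. Choose a unit vector $y_n$ annihilated by $B'$, by $f_1,\dots,f_{n-1}$, and by a finite set of norm one functionals which is 2-norming for $F$. Then $\operatorname{dist}(y_n,F)\ge1/3$, and the Hahn–Banach theorem gives $f_n$ vanishing on $F$.

Let $U=\sum g_n\otimes y_n$ and $V=\sum f_n\otimes w_n$. Then $\|U\|\le s$, $\|V\|\le3s$ and $VU=N$. Therefore
$$BA+N=(B+V)(A+U)+N',\qquad N'=-\sum g_n\otimes By_n-\sum A^*f_n\otimes w_n.$$
If the $\eta_n$ are small enough, $N'$ satisfies the hypothesis with $s/2$ in place of $s$. On iterating, the two factors converge in norm and the remainders tend to zero. ∎

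**2.5. Theorem.** *For Banach spaces $Z$ and $Y$ the following are equivalent.*

*(a) $Z\prec Y$.*

*(b) Every operator with an approximable factorization through $Z$ factors through $Y$.*

*(c) Every such operator has an approximable factorization through $Y$.*

**Proof.** Clearly (c) implies (b). Suppose that (a) fails. Choose $E_n,M_n$ such that every factorization of $q_{M_n}|_{E_n}$ through $Y$ has product of norms greater than $8^n$. Define
$$S:\Big(\bigoplus E_n\Big)_{\ell_1}\to Z,\quad S(x_n)=\sum2^{-n}x_n,\qquad L:Z\to\Big(\bigoplus Z/M_n\Big)_{c_0},\quad Lz=(2^{-n}q_{M_n}z).$$
Both operators are approximable. A factorization of $LS$ through $Y$ would have product of norms at least $2^n$ for every $n$. So (b) fails.

Now assume (a), and let $S\in L(X,Z)$ and $L\in L(Z,W)$ be approximable. Here the dimension of $X$ plays no role.

*Step 1: two bilinear maps.* Direct the pairs $i=(E,M)$ by increasing $E$ and decreasing $M$. Fix $\alpha_i,\beta_i$ as in Definition 2.1. Limits in $i$ or $j$ are taken along an ultrafilter refining the order filter.

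Let $a\in L(X,Z)$ and $b\in L(Z,W)$ have finite rank. For large $i$ the operators $\alpha_ia$ and $b\beta_i$ make sense, with $b$ regarded as an operator on $Z/M$, and $b\beta_i\alpha_ia=ba$. All the operators $b\beta_i\alpha_ja$ lie in a bounded subset of the finite dimensional space of operators that vanish on $\ker a$ and take values in $b(Z)$. So we can define the norm limits
$$\Phi_i(b,a)=\lim_jb\beta_i\alpha_ja,\qquad\Phi(b,a)=\lim_i\Phi_i(b,a),$$
$$\Psi_j(b,a)=\lim_ib\beta_i\alpha_ja,\qquad\Psi(b,a)=\lim_j\Psi_j(b,a).$$
All four have norm at most $\lambda\|b\|\|a\|$, and $\Phi,\Psi$ are bilinear.

By continuity, $\Phi_i(b,\cdot)$ and $\Phi(b,\cdot)$ extend to approximable $a$. The extensions still give operators into $b(Z)$, and $\Phi_i(b,a)\to\Phi(b,a)$ still holds in norm. Likewise $\Psi_j(\cdot,a)$ and $\Psi(\cdot,a)$ extend to approximable $b$, give operators vanishing on $\ker a$, and satisfy $\Psi_j(b,a)\to\Psi(b,a)$.

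*Step 2: a class of factorable operators.* Let $(b_n,a_n)$ be pairs of finite rank operators with $\sum(\|a_n\|+\|b_n\|)<\infty$. We claim that
$$\Gamma=\sum_nb_na_n+\sum_{m<n}\Phi(b_m,a_n)+\sum_{m>n}\Psi(b_m,a_n)\tag{2.1}$$
has an approximable factorization through $Y$.

Put $r_n=\operatorname{rank}a_n+\operatorname{rank}b_n$, and choose $\eta_n>0$ with $\sum nr_n\eta_n^{1/2}<\infty$. By Step 1 we can choose $i_1,i_2,\dots$ successively so that $\alpha_{i_n}a_n$ and $b_n\beta_{i_n}$ are defined and the following $2n$ operators have norm at most $\eta_n$:
$$(\Phi_{i_n}-\Phi)\Big(b_n,\sum_{m>n}a_m\Big),\qquad(\Psi_{i_n}-\Psi)\Big(\sum_{m>n}b_m,a_n\Big),$$
$$b_m\beta_{i_m}\alpha_{i_n}a_n-\Phi_{i_m}(b_m,a_n),\qquad b_n\beta_{i_n}\alpha_{i_m}a_m-\Psi_{i_m}(b_n,a_m)\qquad(m<n).$$
Each of them has rank at most $r_n$. By Auerbach's lemma, each is a sum of at most $r_n$ rank one operators of norm at most $\eta_n$.

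Set $A=\sum\alpha_{i_n}a_n$ and $B=\sum b_n\beta_{i_n}$. Then $BA-\Gamma$ is the sum over all $n$ of the displayed operators. Lemma 2.4 proves the claim.

*Step 3: choice of the pairs.* Take finite rank operators $S_k,L_k$ with $S_0=0$, $L_0=0$ and $\|S-S_k\|,\|L-L_k\|\le4^{-k}$ for $k\ge1$. Put $u_k=S_k-S_{k-1}$ and $v_k=L_k-L_{k-1}$. For $k=1,2,\dots$ list, in this order, the pair $(v_k,u_k)$ and the two triples
$$(b,a),\ (0,-a),\ (-b,0),\qquad\text{where }b=2^{-k}L_{k-1},\ a=2^ku_k,$$
$$(b,a),\ (-b,0),\ (0,-a),\qquad\text{where }b=2^kv_k,\ a=2^{-k}S_{k-1}.$$
All entries have norm $O(2^{-k})$, so Step 2 applies.

In each triple both coordinates sum to zero. Hence the terms of (2.1) that join a triple to any pair outside it cancel. The terms within the two triples add up, respectively, to
$$L_{k-1}u_k-\Phi(L_{k-1},u_k)\qquad\text{and}\qquad v_kS_{k-1}-\Psi(v_k,S_{k-1}).$$
The pairs $(v_k,u_k)$ contribute
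$$\sum_k\big(v_ku_k+\Phi(L_{k-1},u_k)+\Psi(v_k,S_{k-1})\big).$$
Consequently
$$\Gamma=\sum_k(v_ku_k+L_{k-1}u_k+v_kS_{k-1})=\sum_k(L_kS_k-L_{k-1}S_{k-1})=LS.\qquad∎$$

**2.6. Theorem.** *Let $X^*$ have the bounded approximation property and let $Y$ be separable. The following are equivalent.*

*(a) $X\prec Y$.*

*(b) Every compact $T\in L(X)$ factors through $Y$.*

*(c) Every compact operator from $X$ into any Banach space has a dense approximable factorization through $Y$.*

Condition (c) forces $X^*$ to have the approximation property ([LT], 1.e.5). If $X$ is reflexive or $X^*$ is separable, this implies the bounded approximation property, by Grothendieck's theorem. For such spaces the hypothesis on $X^*$ is therefore necessary for (c).

**Proof.** Assume (a) and let $T\in L(X,W)$ be compact. The net $(R_\nu)$ given by (LR) satisfies $\|T'R_\nu-T'\|\to0$ for every compact operator $T'$ defined on $X$. It is thus a bounded right approximate identity for the algebra of approximable operators on $X$, and for the right module of compact operators from $X$ into $\overline{T(X)}$.

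The Cohen–Hewitt theorem ([HR], 32.22) says that each element of such a module is a product of a module element and an algebra element. So $T_0=LS$, where $S\in L(X)$ is approximable and $L$ is compact, hence also approximable. Theorems 2.5 and 2.3 give (c). Clearly (c) implies (b).

Assume (b). Since $X$ has the bounded approximation property, there is $\mu$ such that each finite dimensional subspace is fixed pointwise by a finite rank operator of norm at most $\mu$. Let $F_n$ be the set of compact operators on $X$ that factor through $Y$ with product of norms at most $n$. By Baire's theorem some $\overline{F_n}$ contains a ball in the space of compact operators. We may assume that its centre $S$ has finite rank. Let $\rho$ be its radius, and fix $0<\varepsilon<\rho/\mu$ such that $U=(S+\varepsilon I)^{-1}$ exists.

Let $E\subset X$ be finite dimensional. The space $E_1=E+S(X)$ is invariant under $S+\varepsilon I$, and hence under $U$. Choose a finite rank operator $R$ with $\|R\|\le\mu$ and $R=I$ on $E_1$. Then $S+\varepsilon R\in\overline{F_n}$, and $(S+\varepsilon R)U=I$ on $E$.

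If $T\in F_n$ is close enough to $S+\varepsilon R$, there is $J\in L(X)$ with $\|J\|\le2$ and $JTU=I$ on $E$. So the inclusion of $E$ factors through $Y$ with constant $2n\|U\|$, which does not depend on $E$. This proves (a). ∎

The next statement follows from Remarks 2.2 and the fact that duals of $\mathcal L_p$-spaces have the bounded approximation property.

**2.7. Corollary.** *Let $Y$ be separable. Every compact operator from $X$ into a Banach space has a dense compact factorization through $Y$ in each of the following cases:*

1. *$ld_C(X^*,Y^*)$ is bounded for some $C$;*
2. *$X$ and $Y$ are $\mathcal L_p$-spaces, $1\le p\le\infty$;*
3. *$X=\ell_2$ and $Y$ has nontrivial type.*

These cases strengthen, respectively, Lemma 2.9, Theorem 2.10 and the first part of Corollary 2.15 of [T].

**2.8. Corollary.** *Let $X$ and $Y$ be separable. Suppose that $X$ has the approximation property and $X\prec Y$. Then every Schwartz space with a system of local Banach spaces isomorphic to $X$ has a system isomorphic to $Y$. If $X^*$ has the bounded approximation property, this conclusion conversely implies $X\prec Y$.*

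**Proof.** Given $p$ in the system, choose $r,s$ in it such that the canonical maps $E_s\to E_r\to E_p$ are compact, hence approximable. Their product has dense range. By Theorems 2.5 and 2.3 it has a dense factorization $BA$ through $Y$. Let $\pi:E\to E_s$ be the canonical map. The seminorm $q(x)=\|A\pi x\|$ is continuous, dominates a multiple of $p$, and satisfies $E_q\cong Y$.

For the converse, let $E$ be the space $X$ with the seminorms $\|Tx\|$, where $T$ runs through the compact operators from $X$ into Banach spaces. Theorem 2.6 with $Y=X$ shows that $E$ is a Schwartz space with a system isomorphic to $X$. If it has a system isomorphic to $Y$, then every compact $T\in L(X)$ factors through $Y$. Theorem 2.6 gives $X\prec Y$. ∎

Johnson [Jo] proved that every approximable operator has a compact factorization through $C_p$, the $\ell_p$-sum of a dense sequence of finite dimensional spaces. Section 3 of [T] asks whether the factorization of a compact $T\in L(X)$ can be made dense when $X$ has the bounded approximation property.

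**2.9. Corollary.** *Let $1<p<\infty$. A compact $T\in L(X,W)$ has a dense factorization through $C_p$ if and only if $T_0$ is approximable. This is always so if $X^*$ has the approximation property. It fails for a compact operator on a space with a basis.*

**Proof.** Sufficiency follows from [Jo] and Theorem 2.3. Conversely, let $T_0=BA$, and let $P_n$ be the natural projections of $C_p$. The adjoints of $BP_nA$ tend strongly to $T_0^*$. By Kalton's criterion [K], $BP_nA\to T_0$ weakly in the space of compact operators. Hence $T_0$ is approximable.

If $X^*$ has the approximation property, all compact operators from $X$ are approximable ([LT], 1.e.5). On the other hand, there is a space $X_1$ with a basis whose dual fails this property ([LT], 1.e.7). So there is a compact nonapproximable $S:X_1\to W$. We may assume that $S$ has dense range and that $W\subset C[0,1]$. Take $X=X_1\oplus C[0,1]$ and $T(x,f)=(0,Sx)$. ∎

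## 3. Dense factorizations for unbounded local distance

Following [T], we say that $Y$ has *property (D)*, with constants $D,\nu\ge1$ and a nondecreasing function $f$, if the following holds. For every projection $P$ on $Y$ of rank $n$ with $\|P\|\le c$ there is a projection $Q$ with
$$PQ=QP=0,\qquad\|Q\|\le Dc^\nu,\qquad d(PY,QY)\le f(n).$$

**3.1. Theorem.** *Let $Y$ be separable and have property (D). Let $\ell=ld_{K,C}(X^*,Y^*)$ be finite, let $m_{k+1}\ge K(4m_k)$, and put $\Lambda=1+D(2C)^\nu$. If $T\in L(X,W)$ is compact and*
$$\sum_k\Big(\Lambda^k\,\ell(4m_{k+1})\,f(m_{k+2})\,c_{m_k}(T)\Big)^{1/2}<\infty,\tag{3.1}$$
*then $T$ has a dense approximable factorization through $Y$.*

**Proof.** Choose closed subspaces $M_k\subset X$ of codimension less than $m_k$ with $\|T|_{M_k}\|\le2c_{m_k}(T)$. Start with $N_0=N_0'=\{0\}$ and $Q_0=0$. At step $k$, choose $C$-complemented subspaces
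$$N_k\supset N_{k-1}+M_k^\perp,\qquad N_k'\supset N_{k-1}'+Q_{k-1}^*(Y^*)$$
of $X^*$ and $Y^*$, with
$$\dim N_k=\dim N_k'\le m_{k+1},\qquad d(N_k,N_k')\le2\ell(4m_k).$$
This is possible because the subspaces to be covered have dimension at most $2m_k$.

By (LR) there are projections $\Pi_k$ on $X$ and $P_k$ on $Y$, of norm at most $2C$, whose adjoints have ranges $N_k$ and $N_k'$. Let $Q_k$ be given by (D) for $P_k$. Then $\|Q_k\|\le\Lambda-1$, and there is an isomorphism $\varphi_k:\Pi_kX\to Q_kY$ with
$$\|\varphi_k\|\|\varphi_k^{-1}\|\le8C^2\,\ell(4m_k)\,f(m_{k+1}).$$

For $j<k$ we have $Q_jP_k=Q_j$, and hence $Q_jQ_k=0$. It follows that the operators
$$\tilde Q_k=Q_k(I-Q_{k-1})\cdots(I-Q_1)$$
satisfy $\tilde Q_kQ_j=\delta_{kj}Q_k$ for all $j,k$. Also $\|\tilde Q_k\|\le\Lambda^k$.

Put $u_k=T(\Pi_k-\Pi_{k-1})$, where $\Pi_0=0$. Since $\ker\Pi_k\subset M_k$ and $m_{k+1}\ge4m_k$, we get $T=\sum u_k$, and
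$$\|u_k\|\le4(1+2C)\,c_{m_{k-1}}(T)\qquad(k\ge2).$$
Moreover $u_k\Pi_k=u_k$. For those $k$ with $u_k\ne0$, set
$$A_k=s_k\varphi_k\Pi_k,\qquad B_k=s_k^{-1}u_k\varphi_k^{-1}\tilde Q_k,$$
with $s_k>0$ chosen so that $\|A_k\|=\|B_k\|$. Then $B_kA_j=\delta_{kj}u_k$. By (3.1) the series $A=\sum A_k$ and $B=\sum B_k$ converge absolutely. They give an approximable factorization of $T_0$, and Theorem 2.3 makes it dense. ∎

**3.2. Remark.** The hypotheses of Theorem 2.8 of [T] include
$$f(m_{k+2})\le C'a_{m_k}(T)^{-\beta},\qquad\ell(4m_{k+1})\le C'k^{-3/4}C(k+2)^{-5}a_{m_k}(T)^{-1/4+\max\{\alpha,\beta\}},\tag{3.2}$$
where $0\le\alpha,\beta<1/4$ and $C(k)\ge(4D(C+3))^{(k+1)\nu^k}$. Since $C(k+2)\ge\Lambda^k$, they imply (3.1).

More generally, suppose that $c_{m_k}(T)^{1/k}\to0$. Then (3.1) holds whenever
$$\ell(4m_{k+1})\,f(m_{k+2})\le C'c_{m_k}(T)^{-\theta}\tag{3.3}$$
for some $\theta<1$. The next example shows that this range of $\theta$ is optimal. We do not claim that the factor $\Lambda^k$ or the square root in (3.1) is optimal.

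**3.3. Example.** Let $Y=\ell_2$, so that $f=1$. Let $X=(\bigoplus_t\ell_{q_t}^{n_t})_{\ell_2}$ and $m_t=1+n_1+\dots+n_t$. Choose $q_t>2$ by (Le) for the dimension $4m_{t-1}$. Then choose $n_t\ge4m_{t-1}$ so large that the numbers
$$\rho_t=d(\ell_{q_t}^{n_t},\ell_2^{n_t})=n_t^{1/2-1/q_t}$$
increase and $\rho_t\ge t^t$.

A subspace of $X^*$ of dimension at most $4m_t$ lies in the sum of the first $t$ blocks and a $4m_t$-dimensional subspace of the remaining ones. By (Le), applied in each block, the latter is 4-complemented and 2-isomorphic to a Hilbert space. Thus we may take $C=4$ and $K(n)=5m_t\le m_{t+1}$ for $4m_{t-1}<n\le4m_t$, and we get $\ell(4m_t)\le2\rho_t$.

Let $T$ be multiplication by $\rho_t^{-1}$ on block $t$. Then $a_{m_t}(T)\le\rho_{t+1}^{-1}$, so (3.3) holds with $\theta=1$. If $T=BA$ through $\ell_2$, the restriction of $A$ to each block has norm at least $1/\|B\|$. Hence $A$ is not compact.

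## 4. A counterexample concerning property (D)

In this section the scalars are real. For $2<q\le3$ and $R\ge1$, equip $\mathbb R^{2h}$ with the norm
$$\|x\|_R=\big(|x|_2^q+R^q|x|_q^q\big)^{1/q}.$$
The resulting space embeds isometrically in $L_q$, and
$$|x|_2\le\|x\|_R\le2R|x|_2,\qquad R|x_a|\le\|x\|_R\quad(1\le a\le2h).\tag{4.1}$$
For an $h$-dimensional subspace $H$, write $H_R=(H,\|\cdot\|_R)$, and let $P$ be the orthogonal projection onto $H$. For an operator $S$ on $H$ put $\tau(S)=h^{-1}\operatorname{tr}S$. The Hilbert–Schmidt norm is denoted by $|\cdot|_{HS}$.

**4.1. Lemma.** *Fix $q$ and $R$. For all large $h$ there is $H$ such that every $S\in L(H_R)$ satisfies*
$$|S-\tau(S)I|_{HS}\le67\sqrt h\,\|S\|/R.$$

**Proof.** Implied constants may depend on $q$ and $R$. Let $q'$ be the conjugate exponent. Define $\eta$ by $\eta^{2-q'}=R^{-2}$, and put $k=\lceil\eta^{-q'}\rceil$.

Let $\mathcal V$ be the set of $2h\times2h$ matrices with entries in $[-1,1]\cap h^{-1}\mathbb Z$ which have at most $k$ nonzero entries in each row and at most $\sqrt h$ in each column. Then $\log|\mathcal V|=O(h\log h)$. By Schur's test, $\|V\|_{2\to2}=O(h^{1/4})$ for $V\in\mathcal V$. Write $V^\circ$ for the traceless part of $V$.

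Let $H$ be a uniformly distributed rotation of a fixed subspace, and put $\Omega=2P-I$. Orthogonal invariance, together with $\operatorname{tr}\Omega=0$ and $\Omega^2=I$, gives $\mathbb E\Omega=0$ and
$$\mathbb E\,\Omega_{ab}\Omega_{cd}=s\big(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}-h^{-1}\delta_{ab}\delta_{cd}\big),\qquad s=(2h+1-h^{-1})^{-1}.$$
It follows that
$$\mathbb E|(I-P)VP|_{HS}^2=\tfrac14\Big(|V^\circ|_{HS}^2-\mathbb E\operatorname{tr}\big((V^\circ)^{\mathsf T}\Omega V^\circ\Omega\big)\Big)\ge\tfrac18|V^\circ|_{HS}^2.$$

A function on $SO(2h)$ that is $L$-Lipschitz for the Hilbert–Schmidt metric deviates from its mean by more than $u$ with probability at most $c_1\exp(-c_2hu^2/L^2)$, with absolute constants ([MS], Chapter 6). For $|(I-P)VP|_{HS}$ we have $L=O(h^{1/4})$. So its variance is $o(1)$, and a deviation of $\sqrt h/2R$ has probability $O(\exp(-ch^{3/2}))$. For the entries of $P$ we have $L\le2$. By the union bound, for large $h$ there is $H$ with
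$$|V^\circ|_{HS}\le3|(I-P)VP|_{HS}+3\sqrt h/R\qquad(V\in\mathcal V),\tag{4.2}$$
$$|P_{ab}-\tfrac12\delta_{ab}|\le h^{-2/5}\qquad(1\le a,b\le2h).\tag{4.3}$$

Now let $\|S\|\le1$. For $x\in H$ we have $|(Sx)_a|\le|x|_2/R+|x|_q$. By the Hahn–Banach theorem,
$$(Sx)_a=\langle x,u_a+v_a\rangle,\qquad|u_a|_2\le1/R,\quad|v_a|_{q'}\le1.$$
The entries of $v_a$ of modulus less than $\eta$ have $\ell_2$-norm at most $1/R$. There are at most $k$ other entries, and we round these towards zero to multiples of $1/h$. For large $h$ this yields
$$SP=(V+E)P,\qquad|E|_{HS}\le5\sqrt h/R,$$
where $V$ meets all the requirements of $\mathcal V$ except possibly the one on columns.

At most $2k\sqrt h$ columns violate that requirement. By (4.3), $Pe_b=\frac12e_b+z_b$ with $|z_b|_\infty\le h^{-2/5}$, so that $|Vz_b|_2=O(h^{1/10})$. We have
$$\tfrac12Ve_b=SPe_b-EPe_b-Vz_b,\qquad|SPe_b|_2\le2R.$$
The offending columns therefore have total Hilbert–Schmidt norm at most
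$$2|E|_{HS}+O(h^{1/4+1/10})\le11\sqrt h/R.$$
After moving them into $E$, we have $V\in\mathcal V$ and $|E|_{HS}\le16\sqrt h/R$.

Since $(I-P)SP=0$, inequality (4.2) gives $|V^\circ|_{HS}\le51\sqrt h/R$. So $S$ is within $67\sqrt h/R$ of a multiple of the identity. The nearest multiple is $\tau(S)I$. ∎

The next lemma is a version of the partition argument of [PR].

**4.2. Lemma.** *There is a function $k(n,h)$, nondecreasing in both variables, with the following property. Let $\dim F\le h$ and $k=k(n,h)$. Let either $p=\infty$ and $k\le N<\infty$, or $p=2$ and $N=\infty$. Then every subspace of $\ell_p^N(F)$ of dimension at most $n$ lies in a 2-complemented subspace that is 2-isomorphic to $\ell_p^k(F)$.*

**Proof.** Let $(x^i)$ be an Auerbach basis of the subspace. Choose positive weights $\omega_j\ge\max_i\|x_j^i\|$, with $\omega_j=1$ if $p=\infty$ and $|\omega|_2\le n+1$ if $p=2$. By covering the unit ball of $F$, partition the indices into exactly $k$ nonempty classes, on each of which every function $j\mapsto x_j^i/\omega_j$ oscillates by at most $1/(3n(n+1))$. Here $k$ depends only on $n$ and $h$.

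The vectors $y$ for which $y_j/\omega_j$ is constant on each class form a 1-complemented isometric copy of $\ell_p^k(F)$. It contains vectors $\tilde x^i$ within $1/(3n)$ of $x^i$. There is an automorphism within $1/3$ of the identity that maps each $x^i$ to $\tilde x^i$. Take the preimage of the copy under this automorphism. ∎

**4.3. Theorem.** *There is an absolute constant $C$ with the following property. For every nondecreasing $\psi:[1,\infty)\to[1,\infty)$ there are separable reflexive spaces $X,Y$, a compact $T\in L(X)$, a nondecreasing function $K$, and integers $m_0=2$, $m_k\ge K(4m_{k-1}+2)+1$, such that $\ell=ld_{K,C}(X^*,Y^*)$ is finite,*
$$a_{m_k}(T)\le1/\psi\big(k+\ell(4m_{k+1})\big)\qquad(k\ge1),$$
*and $T$ does not factor through $Y$.*

For sufficiently rapidly increasing $\psi$, the second inequality of (3.2) holds with any prescribed constants. So Theorem 2.8 of [T] is false without (D), even if compactness of the factors and density are not required.

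**Proof.** *Construction.* We define finite dimensional spaces $X_t,Y_t$ of equal dimension. Let $\Delta_t=\sum_{s\le t}\dim X_s$. Start with $w_1=\rho_0=1$ and $n_0=K_0=0$. At stage $t$, make the following choices in order.

1. Put $\rho=\rho_t=2t/w_t$. Choose $0<w_{t+1}\le\min\{w_t/2,\,1/\psi(t+C\rho_t)\}$. Choose $r\ge2$ with $\rho^{-r}\le w_{t+1}/(\rho w_t)$.
2. Choose $q\in(2,3]$ by (Le) for the dimension $n_{t-1}$, and $R\ge t(\rho^r+\sqrt{\Delta_{t-1}})/w_{t+1}$.
3. Choose $h>K_{t-1}$ and $H$ as in Lemma 4.1, and put $G_l=H_{R\rho^l}$ for $0\le l\le r$. A standard Gaussian vector $\gamma$ in $H$ satisfies $(\mathbb E|\gamma|_q^2)^{1/2}\le2(2h)^{1/q}$. So by taking $h$ large we also obtain
$$\mathbb E\|\gamma\|_{G_l}^2\le4h\qquad(0\le l\le r).\tag{4.4}$$
4. Put $\mu_t=\Delta_{t-1}+(r-1)h+1$ and $n_t=4\mu_t+2$. Choose $N>k(n_t,h)$, and form the $\ell_1$-sums
$$X_t=\ell_1^N(G_0)\oplus G_1\oplus\dots\oplus G_{r-1}\oplus\ell_1^N(G_r),$$
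$$Y_t=\ell_1^{N-1}(G_0)\oplus G_1\oplus\dots\oplus G_{r-1}\oplus\ell_1^{N+1}(G_r).$$
5. Put $k'=k(n_t,n_t)$, $k''=k(n_t,k'n_t)$ and $K_t=\Delta_t+k''k'n_t$.

Let $X$ and $Y$ be the $\ell_2$-sums of the $X_t$ and of the $Y_t$. On $X_t$, let $T$ multiply the summands $G_1,\dots,G_{r-1}$ by $w_t$ and the other summands by $w_{t+1}$. Then $T$ is compact and $a_{\mu_t}(T)\le w_{t+1}$.

*The local distance.* We have $\|x\|_{G_l}\le\|x\|_{G_{l+1}}\le\rho\|x\|_{G_l}$. Shifting one copy of each $G_l$, $l<r$, to $G_{l+1}$ therefore shows that $d(X_t,Y_t)\le\rho_t$.

Consider subspaces of $X^*$ and $Y^*$ of dimension at most $n_t$. We enlarge their coordinate projections as follows.

- In the blocks $s<t$, take the whole block.
- In block $t$, take $G_1^*,\dots,G_{r-1}^*$ whole, and apply Lemma 4.2 to the two $\ell_\infty$-sums at the ends. In both spaces the result is 2-isomorphic to one and the same space.
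- In the blocks $s>t$, first use (Le) to enlarge the projection in each summand to a 2-complemented 2-isomorphic copy of $\ell_2^{n_t}$. Then apply Lemma 4.2 with $p=\infty$ in each block, and with $p=2$ across the blocks. In both spaces this gives a copy of $\ell_2^{k''}(\ell_\infty^{k'}(\ell_2^{n_t}))$, with absolute isomorphism and projection constants.

Define $K(n)=K_t$ for $n_{t-1}<n\le n_t$. For these $n$ we have shown that $\ell(n)\le C\rho_{t-1}$, with an absolute $C$.

Set $m_k=\mu_{k+1}$ for $k\ge1$. Since $\mu_{k+1}>K_k$ and $n_1\ge10$, the growth condition on $(m_k)$ holds. Furthermore $\ell(4m_{k+1})\le C\rho_{k+1}$ and $a_{m_k}(T)\le w_{k+2}$. By choice 1, this gives the required inequality.

*Failure of factorization.* Suppose that $T=BA$ through $Y$, with $\|A\|,\|B\|\le\kappa$. Fix $t$. Below, $c$ denotes absolute constants.

Say that a copy of $G_l$ has level $l$. Let $\mathcal I$ index the summands of $X_t$ of level less than $r$. Let $\mathcal J'$ index the summands of $Y_t$ of level less than $r$, let $\mathcal J''$ index those of level $r$, and put $\mathcal J=\mathcal J'\cup\mathcal J''$. Note that
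$$|\mathcal J'|=|\mathcal I|-1.\tag{4.5}$$
The components $A_{ji}$ and $B_{ij}$, for $i\in\mathcal I$ and $j\in\mathcal J$, are operators on $H$. Form the scalar matrices $a=(\tau(A_{ji}))$ and $b=(\tau(B_{ij}))$. Let $\theta$ be the diagonal matrix of the weights of $T$ on $\mathcal I$. Matrix norms are taken between $\ell_1$-spaces.

For signs $\sigma=(\sigma_i)_{i\in\mathcal I}$, define
$$B_\sigma:Y\to G_0,\qquad B_\sigma y=\sum_{i\in\mathcal I}\sigma_i(By)_i.$$
Then $\|B_\sigma\|\le\kappa$. Let $B_{\sigma j}$ be its restriction to the summand $j$. By (4.1) and (4.4), $|B_{\sigma j}|_{HS}\le2\kappa\sqrt h$. Hence $|\tau(B_{\sigma j})|\le2\kappa$ for all $\sigma$ and $j$, which means that
$$\|b\|\le2\kappa.\tag{4.6}$$

As an operator on $G_0$, $B_{\sigma j}$ has norm at most $\kappa\rho^r$. Lemma 4.1 gives
$$|B_{\sigma j}-\tau(B_{\sigma j})I|_{HS}\le67\kappa\rho^r\sqrt h/R.$$
Fix $i\in\mathcal I$. Since $Y_t$ is an $\ell_1$-sum, (4.4) gives
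$$\sum_j|A_{ji}|_{HS}\le\sqrt{\pi/2}\;\mathbb E\sum_j|A_{ji}\gamma|_2\le3\kappa\sqrt h.$$
By the Cauchy–Schwarz inequality for the trace,
$$\sum_j\big|\tau(B_{\sigma j}A_{ji})-\tau(B_{\sigma j})\tau(A_{ji})\big|\le c\kappa^2\rho^r/R.\tag{4.7}$$

Let $A'$ be the component of $A$ from the summand $i$ into the sum of all $Y_s$ with $s\ne t$. Its range has dimension at most $h\le n_t$. By (Le), this range lies in the $\ell_2$-sum of a $\Delta_{t-1}$-dimensional space and a space 2-isomorphic to a subspace of $\ell_2(\ell_1(\ell_2))$. Its Gaussian cotype 2 constant is therefore at most $c(1+\sqrt{\Delta_{t-1}})$. Using $\operatorname{tr}S=\sum_{e}\langle SPe,e\rangle$, where $e$ runs through the $2h$ unit vectors, together with (4.1) and (4.4), we obtain
$$|\tau(B_\sigma A')|\le\frac{\kappa}{hR}\sum_e\|A'Pe\|\le\frac{\kappa\sqrt{2h}}{hR}\Big(\sum_e\|A'Pe\|^2\Big)^{1/2}\le\frac{c\kappa^2(1+\sqrt{\Delta_{t-1}})}{R}.\tag{4.8}$$

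On the summand $i$ we have $B_\sigma A=\sigma_i\theta_iI$. Combining (4.7) and (4.8), and letting $\sigma$ and $i$ vary, we get
$$\|\theta-ba\|\le c\kappa^2\big(\rho^r+\sqrt{\Delta_{t-1}}\big)/R\le c\kappa^2w_{t+1}/t.\tag{4.9}$$

Split $ba=b'a'+b''a''$ according to $\mathcal J=\mathcal J'\cup\mathcal J''$. Let $i$ have level $l$. Any signed sum $S=\sum_{j\in\mathcal J''}\pm A_{ji}$ maps $G_l$ into $G_r$ with norm at most $\kappa$. By (4.1),
$$|\langle SPe,e\rangle|\le\frac{\kappa\|Pe\|_{G_l}}{R\rho^r}\le2\kappa\rho^{l-r}.$$
Hence $\sum_{j\in\mathcal J''}|a_{ji}|\le4\kappa\rho^{l-r}$. By choice 1,
$$\|a''\theta^{-1}\|\le4\kappa\max\Big\{\frac1{\rho w_t},\frac{\rho^{-r}}{w_{t+1}}\Big\}=\frac{2\kappa}{t}.$$
Together with (4.6) and (4.9), this gives
$$\|I-b'a'\theta^{-1}\|\le c\kappa^2/t.$$
For large $t$ the matrix $b'a'$ is thus invertible on $\mathbb R^{\mathcal I}$. But it factors through $\mathbb R^{\mathcal J'}$, contradicting (4.5). ∎
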